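\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\title{Closed manifolds which contain all manifolds of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions $n\ge 2$ in which one closed $(n+1)$-manifold contains every closed simply connected $n$-manifold. They are $n=2,3,4,5$ in the smooth category and $n=2,3,5$ in the topological category. This settles the cases left open by Ding, Wang and Yao, including that of definite $4$-manifolds. We also show that the least dimension of a closed manifold containing every closed smooth $4$-manifold, orientable or not, is $6$.
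\end{abstract}

\maketitle

\section{Introduction}

A closed manifold may contain hypersurfaces of unbounded complexity. We begin with two examples.

The manifold $\mathbb{RP}^3\#\mathbb{RP}^3$ contains a sphere, a projective plane and a Klein bottle. We can add any number of handles to these surfaces inside a small ball. Thus every closed surface lies in this one $3$-manifold.

The connected sum of $r>0$ copies of $\CP$ has non-zero signature, so it cannot separate a closed oriented $5$-manifold. It does, however, lie in $(S^1\times\CP)\#(S^1\times S^4)$ for every $r$: we take $r$ parallel copies of $\CP$ and join them by tubes to a copy of $S^4$. If we push a second homology class off one side of this hypersurface, it comes back on the other side with the $r$ summands permuted.

The question studied here is how far such constructions can go.

\medskip

Let us make this precise. Manifolds are connected unless otherwise stated, and topological embeddings are locally flat. A closed manifold $W$ is \emph{universal} for a class of manifolds if every member of the class embeds in $W$. Ding, Wang and Yao \cite{DWY} posed the problem of finding the least number $e_n$ such that some closed $(n+e_n)$-manifold is universal for closed $n$-manifolds. In the definition of $e_n$ we take the $n$-manifolds to be smooth.

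The first example shows that $e_2=1$. Every closed $3$-manifold embeds in $S^5$ (see \cite{Wall3}), and Kawauchi \cite{Kawauchi} and Shiomi \cite{Shiomi} showed that no closed $4$-manifold is universal for them. Hence $e_3=2$. When $n$ is composite and not a power of $2$, it is proved in \cite{DWY} that no closed $(n+1)$-manifold is universal even for the simply connected smooth $n$-manifolds. The same paper constructs a closed $5$-manifold which is topologically universal for the closed simply connected $4$-manifolds with indefinite intersection form. This leaves open the prime dimensions $n\ge5$, the powers of $2$, and in dimension $4$ both the definite case and the smooth case.

In codimension two, embeddings of $4$-manifolds in $\R^6$ were studied by Cappell and Shaneson \cite{CS}, Ruberman \cite{Ruberman} and Fang \cite{Fang}. Ghanwat and Pancholi \cite{GP} use broken Lefschetz fibrations to construct $6$-manifolds which are universal for orientable smooth $4$-manifolds. Our argument does not depend on theirs, and it includes the non-orientable manifolds.

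After some preparation in \S\ref{sec:prelim}, we show in \S\ref{sec:smooth} that a closed smooth $5$-manifold is universal for closed simply connected smooth $4$-manifolds. In \S\ref{sec:top} we show that the corresponding topological statement is false. We treat dimension $5$ in \S\ref{sec:five} and all higher dimensions in \S\ref{sec:high}. Together these solve the simply connected problem in codimension one (Corollary \ref{cor:all}). In \S\ref{sec:codim2} and \S\ref{sec:proof} we prove $e_4=2$. For $n\ge5$ we obtain $e_n\ge2$, but we do not determine $e_n$.

\section{Preliminary: Cutting along a hypersurface, and Whitney's lemma}\label{sec:prelim}

Let $W$ be a closed topological $(n+1)$-manifold, and let $M\subset W$ be a closed $n$-manifold with $H^1(M;\Z/2)=0$. Then $M$ is orientable and two-sided, and it lifts to the orientation cover of $W$. So, to show that $W$ is not universal for such manifolds, we may assume that $W$ is oriented. We do so in \S\ref{sec:top} and \S\ref{sec:high}.

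By \cite{Brown}, $M$ has a bicollar. Let $V$ be the complement of its interior, which may be disconnected. Then $\partial V=M\sqcup -M$. We denote the two inclusions by $i_0,i_1\colon M\to V$.

Let $R$ be a commutative ring and $t$ a unit of $R$. Let $R_t$ be the local system on $W$ which is trivial on $V$ and is glued across $M$ by multiplication by $t$. The Mayer--Vietoris sequence takes the form
\begin{equation}\label{eq:MV}
H_k(M;R)\xrightarrow{\ i_1-t\,i_0\ }H_k(V;R)\longrightarrow H_k(W;R_t)\longrightarrow H_{k-1}(M;R),
\end{equation}
and there is a similar sequence in cohomology.

We fix a finite CW complex homotopy equivalent to $W$ (see \cite{KS}). Let $a$ be its number of cells. Choose $b\ge1$ such that, in the universal cover, the absolute values of the coefficients in the boundary of any $3$-cell have sum at most $b$. The numbers $a$ and $b$ do not depend on $M$.

\begin{lem}\label{lem:bounds}
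(1) If $R$ is a field, then $H_k(W;R_t)$ and $H^k(W;R_t)$ have dimension at most $a$.

(2) If $R=\Z[t]/(t^k+1)$, then the torsion subgroup of $H_2(W;R_t)$ has order at most $b^{ak}$.
\end{lem}

\begin{proof}
The cellular complex gives (1). For (2) we use a standard estimate, due to Gabber (see \cite{Soule}). The element $t$ acts on the basis $1,t,\dots,t^{k-1}$ of $R$ as a signed permutation. Hence $\partial_3$ is an integer matrix with at most $ak$ columns, each of Euclidean length at most $b$. The torsion of $H_2$ equals that of the cokernel of $\partial_3$. Its order divides every non-zero minor of maximal size. By Hadamard's inequality such a minor has absolute value at most $b^{ak}$.
\end{proof}

We construct embeddings with the following form of the Whitney trick \cite{Whitney} (see also \cite{Milnor}).

\begin{lem}\label{lem:Whitney}
Let $C$ be a simply connected oriented smooth $6$-manifold. Suppose that finitely many maps $(D^3,S^2)\to(C,\partial C)$ restrict to disjoint embeddings of $S^2$, and that any two distinct ones have intersection number zero. Then they are homotopic, relative to the boundary, to disjoint smooth embeddings.
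\end{lem}

No condition on self-intersections is needed, because a homotopy can introduce local double points.

\section{Simply connected smooth $4$-manifolds}\label{sec:smooth}

By Freedman \cite{Freedman}, every unimodular symmetric form is the intersection form of a closed simply connected topological $4$-manifold. The manifold is determined by the form and the Kirby--Siebenmann invariant $\mathrm{ks}$. Let $E$ be the manifold with form $E_8\oplus E_8$, which has $\mathrm{ks}(E)=0$. We put
\[
\mathcal P=\{\CP,\ -\CP,\ E,\ -E,\ S^2\times S^2\},\qquad
Y=(S^1\times S^4)\ \#\ \mathop{\#}_{P\in\mathcal P}(S^1\times P).
\]
The next lemma is a version of \cite[Theorem 5.5]{DWY}. Its proof is the tubing argument of \cite{MP}.

\begin{lem}\label{lem:tube}
Every connected sum of members of $\mathcal P$ embeds topologically in $Y$.
\end{lem}

\begin{proof}
Take the required number of parallel copies of each $P$, and one copy $N$ of $S^4$. We co-orient them by the circle factors. Both sides of $N$ face the same component $\Omega$ of the complement of all these hypersurfaces.

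If some copy of a member of $\mathcal P$ remains, then one such copy faces $\Omega$, say with its positive side. We join this side to the positive side of $N$ by a tube along an arc in $\Omega$. This replaces $N$ by an oriented connected sum. Removing the arc does not disconnect $\Omega$, so both sides of the new $N$ again face one complementary component. We repeat this until no copy remains.
\end{proof}

\begin{thm}\label{thm:smooth4}
There is a closed smooth $5$-manifold in which every closed simply connected smooth $4$-manifold embeds smoothly.
\end{thm}

\begin{proof}
Let $M$ be such a $4$-manifold. If its form is definite, then it is diagonal by Donaldson's theorem \cite{Donaldson}. If its form is even, then its signature is divisible by $16$ by Rokhlin's theorem. By the classification of indefinite forms and Freedman's theorem, $M$ is therefore homeomorphic to a connected sum of members of $\mathcal P$. So $M$ embeds topologically in $Y$.

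We use smoothing theory \cite[Essay IV]{KS}. In dimension $5$, a smooth structure given near a closed subset $A\subset Y$ extends over $Y$ if and only if a relative Kirby--Siebenmann class in $H^4(Y,A;\Z/2)$ vanishes. The smooth structures on $Y$, if there are any, are classified up to isotopy by the finite group $H^3(Y;\Z/2)$.

The group $H_4(Y;\Z/2)$ is generated by $S^4$ and the members of $\mathcal P$, so $\mathrm{ks}(Y)=0$. Give a bicollar of $M$ the product smooth structure. Since $H^3(M;\Z/2)=0$, the map $H^4(Y,M;\Z/2)\to H^4(Y;\Z/2)$ is injective, and the relative class vanishes. Thus $M$ embeds smoothly in one of the finitely many smoothings of $Y$. The connected sum of these smoothings is the manifold we want.
\end{proof}

\section{Simply connected topological $4$-manifolds}\label{sec:top}

Donaldson's theorem removed the non-diagonal definite forms from \S\ref{sec:smooth}. We now show that these forms give a real obstruction.

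\begin{thm}\label{thm:top4}
For every closed topological $5$-manifold $W$, there is a closed simply connected topological $4$-manifold, with positive definite intersection form, which does not embed in $W$.
\end{thm}

In outline, the proof is as follows. A definite hypersurface of $W$ has a return map, which is a rational isometry of its intersection lattice. In \S\ref{sub:return} we bound, in terms of $W$ alone, the denominator of this isometry and the multiplicities of its eigenvalues $\pm1$. In \S\ref{sub:lattice} we construct lattices which have no isometry satisfying these bounds. We write $L_\Q=L\otimes\Q$, and we call $v\cdot v$ the \emph{norm} of a vector $v$.

\subsection{Step 1: The return map}\label{sub:return}

\begin{lem}\label{lem:return}
Let $M\subset W$ be a closed simply connected $4$-manifold such that $L=H_2(M;\Z)$ is positive definite. Then there are an isometry $A$ of $L_\Q$ and an integer $q$ with
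\[
1\le q\le b^a,\qquad qA(L)\subset L,\qquad \dim\ker(A^2-1)\le 2a .
\]
\end{lem}

\begin{proof}
Put $H=H_2(V;\Z)$. By Poincar\'e--Lefschetz duality, the subspace
\[
\{(x,y)\in L_\Q\oplus L_\Q \mid i_0x=i_1y\}
\]
has half the dimension of $L_\Q\oplus L_\Q$, and $x\cdot x=y\cdot y$ on it. Since $L$ is definite, this subspace meets each factor trivially. Hence $i_0$ is rationally injective, and $i_1=i_0A$ over $\Q$ for an isometry $A$.

By \eqref{eq:MV} with $R=\Q$ and $t=\pm1$, the cokernel of $A\mp1$ embeds in $H_2(W;\Q_{\pm1})$. Lemma \ref{lem:bounds}(1) gives $\dim\ker(A^2-1)\le2a$.

Let $P\subset H$ consist of the elements whose rational images lie in $i_0(L_\Q)$. By means of $i_0$, we regard $\overline P=P/\mathrm{torsion}$ as a lattice in $L_\Q$. It contains $L$ and $A(L)$. We put $q=[\overline P:L]$. Then $qA(L)\subset L$.

It remains to bound $q$. The orthogonal group of $L\otimes\R$ is compact, so some power $A^k$, $k\ge1$, is as close to the identity as we wish. We choose $k$ with $|\det(A^k+1)|\ge1$, and we put $R=\Z[t]/(t^k+1)$. The determinant over $\Q$ of $A-t$ on $L_\Q\otimes R$ is $\pm\det(A^k+1)$. Hence the cokernel of
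\[
A-t\colon L\otimes R\longrightarrow \overline P\otimes R
\]
is finite, of order $q^k|\det(A^k+1)|\ge q^k$. It follows that the cokernel of $i_1-t\,i_0\colon L\otimes R\to P\otimes R$ is finite of order at least $q^k$.

Since $R$ is free over $\Z$, we have $P\otimes R\subset H\otimes R=H_2(V;R)$. By \eqref{eq:MV}, the last cokernel is a subgroup of $H_2(W;R_t)$. Lemma \ref{lem:bounds}(2) gives $q^k\le b^{ak}$.
\end{proof}

\subsection{Step 2: Lattices without a return map}\label{sub:lattice}

For an integer $d\ge2$, let $e=\frac1d(1,\dots,1)\in\R^{d^3}$, and let
\[
L_d=\Bigl\{v\in\Z^{d^3}\ \Big|\ \sum_j v_j\equiv0 \bmod d\Bigr\}+\Z e .
\]
This is a neighbor of the standard lattice in the sense of Kneser \cite{Kneser}.

\begin{lem}\label{lem:Ld}
(1) $L_d$ is integral and unimodular, $e$ has norm $d$, and $L_d\cap\Q e=\Z e$.

(2) The hyperplane $e^\perp$ is spanned by vectors of $L_d$ of norm $2$. Every vector of $L_d$ outside $e^\perp$ has norm at least $d$.
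\end{lem}

\begin{proof}
Let $L'$ be the first term in the definition of $L_d$. We have $e\cdot e=d$ and $e\cdot L'\subset\Z$, so $L_d$ is integral. It is unimodular because $L'$ has index $d$ in both $\Z^{d^3}$ and $L_d$. All coordinates of vectors of $L_d$ lie in $\frac1d\Z$, which gives the rest of (1).

The differences of the standard basis vectors lie in $L_d$ and span $e^\perp$. Let $v\in L_d\setminus e^\perp$. If $v$ has integer coordinates, then $v\cdot v\ge|\sum v_j|\ge d$. Otherwise each of its $d^3$ coordinates has absolute value at least $1/d$, and again $v\cdot v\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top4}]
Put $c=b^a$ and $m=2a+1$. Choose integers with $d_1>2c^2$ and $d_{i+1}>c^2d_i$, and let
\[
L=L_{d_1}\oplus\dots\oplus L_{d_m}.
\]
Let $e_i$ be the vector $e$ of the $i$-th summand, and let $\Pi$ be the orthogonal complement of $e_1,\dots,e_m$. By Freedman's theorem, $L$ is the form of a closed simply connected topological $4$-manifold. Suppose that this manifold embeds in $W$, and take $A$ and $q$ from Lemma \ref{lem:return}.

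If $v\in L$ has norm $2$, then $qAv\in L$ has norm at most $2c^2<d_1$. By Lemma \ref{lem:Ld}(2), $A$ preserves $\Pi$. So it preserves $\Pi^\perp$, and
\[
qAe_i\in L\cap\Pi^\perp=\Z e_1\oplus\dots\oplus\Z e_m .
\]
The norm of $qAe_i$ is at most $c^2d_i$, which is less than $d_j$ for $j>i$. Hence $Ae_i$ is a combination of $e_1,\dots,e_i$. Since $A$ is an isometry and the $e_i$ are orthogonal, we get $Ae_i=\pm e_i$ for every $i$. Thus $\dim\ker(A^2-1)\ge m>2a$, which is a contradiction.
\end{proof}

\section{Simply connected $5$-manifolds}\label{sec:five}

We recall the classification of Smale \cite{Smale} and Barden \cite{Barden}. A closed simply connected smooth $5$-manifold is determined by the group $H_2$ together with the homomorphism $w_2\colon H_2\to\Z/2$. The torsion of $H_2$ has the form $T\oplus T$ or $T\oplus T\oplus\Z/2$. Every such manifold is a connected sum of manifolds from the following list, with at most one summand which is not spin.
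\begin{itemize}
\item Spin: $S^2\times S^3$, and $M_k$ with $H_2=(\Z/k)^2$, for $k\ge2$.
\item Not spin: the Wu manifold $X_{-1}=\mathrm{SU}(3)/\mathrm{SO}(3)$, with $H_2=\Z/2$; the non-trivial $S^3$-bundle $X_\infty$ over $S^2$; and $X_j$ with $H_2=(\Z/2^j)^2$, for $j\ge1$.
\end{itemize}
The spin manifolds are known to embed in $\R^6$ \cite{Barden}. The construction below includes this case.

\begin{thm}\label{thm:five}
Every closed simply connected $5$-manifold embeds in $S^1\times X_{-1}$, in the smooth as well as in the topological category.
\end{thm}

\begin{proof}
Such a manifold has $H^4(\,\cdot\,;\Z/2)=0$, so it is smoothable \cite{KS}. Hence we work smoothly.

Let $O$ be $\R^6$ or $\R\times X_{-1}$. Let $B\subset O$ be a tubular neighborhood of a $2$-sphere which generates $H_2(O)$. Then $\partial B$ is $S^2\times S^3$ or $X_\infty$, respectively.

Let $k\ge2$, where in the second case we require $k=2^j$. Represent $k$ times a generator of $H_2(\partial B)$ by an embedded sphere. By general position, $O\setminus\operatorname{int}B$ is simply connected and has the same $\pi_2$ as $O$. So this sphere is null-homotopic there, and it bounds an embedded $3$-disk by Lemma \ref{lem:Whitney}. Let $B'$ be the union of $B$ and a tubular neighborhood of this disk.

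The manifold $\partial B'$ is simply connected. We have $H_2(B')=\Z/k$ and $H_3(B')=0$. The sequence of the pair $(B',\partial B')$ and duality give
\[
0\longrightarrow\Z/k\longrightarrow H_2(\partial B')\longrightarrow H_2(B')\longrightarrow0 .
\]
Thus $H_2(\partial B')$ has order $k^2$ and is generated by two elements. By the classification it is $(\Z/k)^2$. Since it maps onto $H_2(O)$, the manifold $\partial B'$ is spin exactly when $O=\R^6$. So $\partial B'$ is $M_k$ in the first case and $X_j$ in the second.

Therefore each non-spin manifold of the list embeds in $S^1\times X_{-1}$, and each spin one embeds in an arbitrarily small ball. We place the summands disjointly and join them by tubes.
\end{proof}

\section{An obstruction from products of cohomology classes}\label{sec:high}

The cup product is known to obstruct embeddings of simply connected $6$-manifolds in $\R^7$ \cite{Wall6}. We show by counting that a similar obstruction exists in any closed manifold, whether or not the hypersurface separates.

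\begin{thm}\label{thm:high}
Let $n\ge4$, and let $W$ be a closed topological $(n+1)$-manifold. Then some closed orientable smooth $n$-manifold does not embed topologically in $W$. If $n\ge6$, this manifold can be chosen to be simply connected.
\end{thm}

Let $\F$ be the field with three elements, and let $\delta$ be the mod $3$ Bockstein. We put $(k,d)=(1,n)$ if $n=4,5$, and $(k,d)=(2,\lfloor n/2\rfloor)$ if $n\ge6$. In each case $d\ge3$. For a closed oriented $n$-manifold $P$, possibly disconnected, we define a $d$-linear form on $H^k(P;\F)$ by
\[
T_P(x_1,\dots,x_d)=
\begin{cases}
\langle x_1\cdots x_d,[P]\rangle & \text{if } kd=n,\\
\langle x_1\cdots x_{d-1}\,\delta x_d,[P]\rangle & \text{if } kd=n-1 .
\end{cases}
\]
For a finite dimensional $\F$-vector space $E$, let $\mathcal T(E)$ be the set of forms $\phi^*T_P$, where $P$ is smooth and $\phi\colon E\to H^k(P;\F)$ is linear. Taking disjoint unions, we see that $\mathcal T(E)$ is a vector space. These spaces are preserved by pull-back under linear maps.

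We call a pair of linear maps $\xi,\eta\colon\F^m\to E$ \emph{separated} if $\xi$ is injective and the images of $\xi$ and $\eta$ meet only in $0$.

\begin{lem}\label{lem:generic}
For every sufficiently large $m$, there is a closed oriented smooth $n$-manifold $M$ with the following properties.

(1) $H^1(M;\Z/2)=0$, and $M$ is simply connected if $n\ge6$.

(2) $E=H^k(M;\F)$ has dimension $4m$.

(3) $\xi^*T_M\ne\eta^*T_M$ for every separated pair $\xi,\eta\colon\F^m\to E$.
\end{lem}

\begin{proof}
There is a manifold $P$ with $T_P\neq0$, namely $T^n$, $(S^2)^d$ or $(S^2)^{d-2}\times M_3$. In the last case this follows from Poincar\'e duality, because $\delta\colon H^2(M_3;\F)\to H^3(M_3;\F)$ is an isomorphism. Choose classes with $T_P(u_1,\dots,u_d)\ne0$.

For each $d$-element subset $I$ of the standard basis of $\F^m$, let $\phi_I$ send the members of $I$, in order, to $u_1,\dots,u_d$, and the other basis vectors to $0$. The form $\phi_I^*T_P$ is non-zero on $I$ and vanishes on every other such subset. Hence $\dim\mathcal T(\F^m)\ge\binom md$.

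Let $E=\F^{4m}$. For a separated pair, there is a linear map $\pi\colon E\to\F^m$ with $\pi\xi=\mathrm{id}$ and $\pi\eta=0$. So $\xi^*-\eta^*\colon\mathcal T(E)\to\mathcal T(\F^m)$ is onto, and its kernel has index at least $3^{\binom md}$. There are at most $3^{8m^2}$ separated pairs. When $\binom md>8m^2$, some form $\phi^*T_Q\in\mathcal T(E)$ lies in none of these kernels.

The map $\phi$ and the stable normal bundle define a map $Q\to K(E^*,k)\times B\mathrm{SO}$. The form $\phi^*T_Q$ depends only on the bordism class of this map. Since $k+1\le n/2$, surgery below the middle dimension replaces it by a $(k+1)$-connected map from a manifold $M$. If $k=1$, then $\pi_1(M)=E^*$. If $k=2$, then $\pi_1(M)=0$ and $\pi_2(M)=E^*\oplus\Z/2$. In both cases $E\to H^k(M;\F)$ is an isomorphism, and $M$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Take $M$ from Lemma \ref{lem:generic} with $m\ge a$, and suppose that $M\subset W$. Let $\Gamma\subset E\oplus E$ be the image of $H^k(V;\F)$ under $(i_0^*,i_1^*)$. Let $\xi,\eta\colon\Gamma\to E$ be the two projections. Since $\partial V=M\sqcup-M$, we have $\xi^*T_M=\eta^*T_M$.

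The cohomology version of \eqref{eq:MV}, with $t=\pm1$, and Lemma \ref{lem:bounds}(1) show that the kernels and cokernels of $\xi\pm\eta$ have dimension at most $a$. In particular $\dim\Gamma\ge 4m-a\ge3m$.

The map $\xi$ is injective on $\ker\eta$, so property (3) gives $\dim\ker\eta<m$. In the same way $\dim\ker\xi<m$. Thus each of the four maps $\xi$, $\eta$, $\xi+\eta$, $\xi-\eta$ has a kernel of dimension at most $m$.

Choose a maximal sequence $r_1,\dots,r_l\in\Gamma$ such that the $2l$ vectors $\xi r_i,\eta r_i$ are independent. Let $E_0$ be their span. By (3) we have $l<m$. By maximality, each element of $\Gamma$ is sent into $E_0$ by one of the four maps. Hence $\Gamma$ is a union of four subspaces of dimension at most $3m-2$. This gives $3^{3m}\le4\cdot3^{3m-2}$, which is false.
\end{proof}

For $n=2,3$ the only closed simply connected $n$-manifold is the sphere. So Theorems \ref{thm:smooth4}, \ref{thm:top4}, \ref{thm:five} and \ref{thm:high} give:

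\begin{cor}\label{cor:all}
Let $n\ge2$. In the smooth category, some closed $(n+1)$-manifold is universal for closed simply connected $n$-manifolds if and only if $n\le5$. In the topological category, this holds if and only if $n=2$, $3$ or $5$.
\end{cor}

\section{Arbitrary $4$-manifolds in codimension two}\label{sec:codim2}

From now on everything is smooth. The rest of the paper is devoted to the following theorem.

\begin{thm}\label{thm:codim2}
There is a closed simply connected $6$-manifold in which every closed $4$-manifold, orientable or not, embeds. Hence, by Theorem \ref{thm:high}, $e_4=2$.
\end{thm}

We will do surgery on circles to turn a given $4$-manifold into a standard one, embed the standard manifold, and undo the surgeries inside the $6$-manifold. The last operation needs disjoint $3$-disks bounded by the belt spheres. In \S\ref{sub:good} we embed the standard manifolds. In \S\ref{sub:form} and \S\ref{sub:vanish} we show that the intersection numbers of such disks can be made zero. The proof is completed in \S\ref{sec:proof}.

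\subsection{Step 1: Embedding the standard manifolds}\label{sub:good}

Let $N$ be a closed $4$-manifold which is either simply connected, or non-orientable with $\pi_1(N)=\Z/2$. Let $\widetilde N$ be its universal cover. In the second case, let $g$ be the deck transformation. We put
\[
K(N)=\{x\in H_2(\widetilde N;\Z)\mid x\cdot x\text{ is even}\}.
\]
Let $X(N)$ be the disk bundle of $\R\oplus\det TN$. This is an orientable $6$-manifold. In the two cases, its boundary is respectively
\[
N\times S^1\qquad\text{and}\qquad(\widetilde N\times S^1)\big/\,(x,\theta)\sim(gx,-\theta).
\]
Here $\theta=0$ corresponds to the summand $\R$. In both cases $\widetilde N\times(0,\pi)$ is an open subset of $\partial X(N)$.

We say that an embedding of $X(N)$ in a closed oriented $6$-manifold is \emph{good} if the complement $C$ of its interior is simply connected and the inclusion $\widetilde N\times(0,\pi)\subset C$ sends $K(N)$ to zero in $H_2(C)$.

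\begin{lem}\label{lem:good}
(1) Each $X(N)$ has a good embedding in some closed simply connected $6$-manifold $W_N$.

(2) If $N$ is any connected sum of copies of $\CP$ and $-\CP$, then $X(N)$ has a good embedding in $W_{\CP}\#(S^2\times S^4)$.
\end{lem}

\begin{proof}
(1) Represent generators of $\pi_1(\partial X(N))$ and of $K(N)$ by disjoint circles and $2$-spheres in $\partial X(N)$. Their normal bundles are trivial, since $\partial X(N)$ is orientable and $w_2$ vanishes on $K(N)$. Attach handles to $X(N)$ along them, and let $W_N$ be the double of the result. Then $C$ is a union of two simply connected manifolds with connected intersection, and $K(N)$ dies in $C$.

(2) Take parallel copies of $\CP$ in $X(\CP)=\CP\times D^2$, with the required orientations. Join each of them by a tube to $\{*\}\times S^4$. This embeds $N$ with trivial normal bundle. A sphere $S^2\times\{*\}$ meets $N$ transversely in one point, so $C$ is simply connected.

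Each standard generator of $H_2(N)$ is sent to one and the same class of order at most $2$ in the ambient manifold. So $K(N)$ dies there. Since $H_1(N)=0$, the group $H_2(C)$ injects into the homology of the ambient manifold. Hence $K(N)$ dies in $C$.
\end{proof}

We use the following stable classification of the manifolds $N$ for which $\widetilde N$ is not spin. If $N$ is simply connected, then by Wall \cite{Wall4} it becomes diffeomorphic to a connected sum of copies of $\pm\CP$ after copies of $S^2\times S^2$ are added to both manifolds. If $N$ is non-orientable, then $N\to B\mathrm O$ is $2$-connected. By Kreck \cite[Theorem C]{Kreck}, its class up to adding copies of $S^2\times S^2$ is then determined by its unoriented bordism class. So there are finitely many non-orientable classes, and we choose one representative of each.

These representatives and the connected sums of copies of $\pm\CP$ will be called \emph{basic}. A \emph{standard} manifold is a connected sum of a basic manifold $G$ and copies of $S^2\times S^2$. Let $s$ be the largest value of $b_2(\widetilde G)$ for non-orientable basic $G$. We define
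\[
W=W_{\CP}\ \#\ (S^2\times S^4)\ \#\ \mathop{\#}_{G}W_G\ \#\ \mathop{\#}^{s}(S^3\times S^3),
\]
where $G$ runs over the non-orientable basic manifolds. By Lemma \ref{lem:good}, $X(G)$ has a good embedding in $W$ for every basic $G$, and we take it disjoint from the last $s$ summands.

For a standard manifold $N$, we modify this embedding as follows. Choose a small ball $B=D^6$ which meets $G$ in $D^4\subset D^5\subset D^6$. We arrange that the summand $\R$ of the normal bundle is tangent to $D^5$. Inside $D^5$, we replace $D^4$ by its connected sum $N_0$ with the boundaries of disjoint standard copies of $S^2\times D^3$.

The set $D^5\setminus N_0$ has two components, both simply connected. The set $B\setminus N_0$ consists of two half-balls glued along these components. Hence $\pi_1(B\setminus N_0)$ is generated by a meridian, and
\begin{equation}\label{eq:ball}
H_2(B\setminus N_0)=0 .
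\end{equation}
Removing $B$ does not change the homotopy type of the complement of $G$. Therefore the resulting embedding of $X(N)$ is good. We fix this embedding, and we denote its exterior by $C$.

\subsection{Step 2: Intersection numbers of $3$-chains}\label{sub:form}

We put
\[
H=H_2(\widetilde N),\qquad \widehat H=H_3\bigl(C,\widetilde N\times(0,\pi)\bigr).
\]
For $D,D'\in\widehat H$, choose representatives whose boundaries lie in $\widetilde N\times\{\theta\}$ and $\widetilde N\times\{\theta'\}$, with $\theta<\theta'$. Let $\beta(D,D')$ be their intersection number. This defines a bilinear form on $\widehat H$. Moving one boundary through the level of the other, we find
\begin{equation}\label{eq:skew}
\beta(D,D')+\beta(D',D)=\pm\,\partial D\cdot\partial D' .
\end{equation}

Let $\nu\colon H\to H$ be the identity if $N$ is simply connected, and $1+g$ otherwise. For $z\in H$, let $\rho(z)\in H_3(C)$ be the image of $z\times[S^1]$. These classes come from $\partial C$, so they have zero intersection numbers with one another. Computing in the cover $\widetilde N\times S^1$ of $\partial C$, and choosing the sign of $\rho$ suitably, we get
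\begin{equation}\label{eq:rim}
\beta(\rho(z),D)=-\beta(D,\rho(z))=z\cdot\nu(\partial D).
\end{equation}

Since the embedding is good, there is a homomorphism $D\colon K(N)\to\widehat H$ with $\partial D(x)=x$. We abbreviate $\beta(D(x),D(y))$ to $\beta(x,y)$.

When $N$ is non-orientable, we choose $D$ with more care. Let $F\subset H$ be the homology of the preimage of $N_0$. This preimage consists of two copies of $N_0$, so $F=F_0\oplus gF_0$. We have
\[
H=H_2(\widetilde G)\oplus F,\qquad K(N)=K(G)\oplus F .
\]

\begin{lem}\label{lem:mirror}
If $N$ is non-orientable, then $D$ can be chosen so that $\beta(gx,gy)=-\beta(x,y)$ for all $x,y\in F$.
\end{lem}

\begin{proof}
Let $r$ be the reflection of $B$ in $D^5$. It fixes $N_0$, and it acts on the normal circles by $\theta\mapsto-\theta$. So, over $N_0$, it acts on $\widetilde N\times(0,\pi)$ by $(x,\theta)\mapsto(gx,\theta)$.

By \eqref{eq:ball}, we can represent $D(x)$ by a chain in $B$ for each $x$ in a basis of $F_0$. We define $D(gx)$ by the image of this chain under $r$. Then $D(gx)$ is represented by the mirror image of $D(x)$ for all $x\in F$. The map $r$ preserves the levels in $(0,\pi)$ and reverses the orientation of $B$. This gives the formula.
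\end{proof}

\subsection{Step 3: Making the intersection numbers vanish}\label{sub:vanish}

\begin{lem}\label{lem:vanish}
Let $\Lambda$ be a direct summand of the abelian group $H$ on which the intersection form is zero. If $N$ is non-orientable, assume that $g\Lambda=\Lambda$. Then there is a homomorphism $D'\colon\Lambda\to\widehat H$ such that
\[
\partial D'(x)=x,\qquad \beta(D'(x),D'(y))=0\qquad(x,y\in\Lambda).
\]
\end{lem}

\begin{proof}
We have $\Lambda\subset K(N)$, and $\beta$ is alternating on $\Lambda$ by \eqref{eq:skew}. Let $z\colon\Lambda\to H$ be a homomorphism. By \eqref{eq:rim}, replacing $D$ by $D+\rho z$ changes $\beta(x,y)$ into
\begin{equation}\label{eq:change}
\beta(x,y)+z(x)\cdot\nu y-z(y)\cdot\nu x .
\end{equation}
Since the form on $H$ is unimodular, every integer valued linear function on a direct summand of $H$ is given by intersection with an element of $H$.

First let $N$ be simply connected. We write $\beta(x,y)=\gamma(x,y)-\gamma(y,x)$, where $\gamma$ is the upper triangular part of $\beta$ in some basis of $\Lambda$. We choose $z$ with $z(x)\cdot y=-\gamma(x,y)$ for $x,y\in\Lambda$. Then \eqref{eq:change} is zero.

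Next let $N$ be non-orientable. We take $D$ as in Lemma \ref{lem:mirror}. Put $\Lambda'=\Lambda\cap F$, and let $\Lambda'_\pm$ be the subgroups of $\Lambda'$ on which $g=\pm1$. All three are direct summands of $H$. By Lemma \ref{lem:mirror}, $\beta$ vanishes on $\Lambda'_+\times\Lambda'_+$ and on $\Lambda'_-\times\Lambda'_-$. Since $F=F_0\oplus gF_0$, each $v\in\Lambda'_-$ has the form $y-gy$ with $y\in F$. So, for $u\in\Lambda'_+$,
\[
\beta(v,u)=\beta(y,u)-\beta(gy,gu)=2\beta(y,u)
\]
is even.

A lattice with an involution has a basis consisting of fixed vectors, negated vectors and interchanged pairs \cite{Reiner}. Hence $\Lambda'$ has an ordered basis
\[
v_1,v_2,\dots,\quad u_1,u_2,\dots,\quad w_1,w_2,\dots
\]
such that the $v_i$ form a basis of $\Lambda'_-$, and the $u_i$ and $\nu w_j$ together form a basis of $\Lambda'_+$. Let $\gamma$ be the upper triangular part of $\beta|_{\Lambda'}$ in this basis. By the preceding paragraph, $\gamma(\,\cdot\,,v_i)=0$ and $\gamma(\,\cdot\,,u_i)$ is even. Since $\nu v_i=0$ and $\nu u_i=2u_i$, there is a bilinear map $\gamma'\colon\Lambda'\times\Lambda'_+\to\Z$ with $\gamma(x,y)=\gamma'(x,\nu y)$.

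We choose $z\colon\Lambda\to H$ with $z(x)\cdot w=-\gamma'(x,w)$ for $x\in\Lambda'$ and $w\in\Lambda'_+$. Then \eqref{eq:change} is an alternating form on $\Lambda$ which vanishes on $\Lambda'\times\Lambda'$. The group $\Lambda/\Lambda'$ embeds in $H_2(\widetilde G)$, so it is free of rank at most $s$. Hence this form can be written as
\[
\sum_{i=1}^s\bigl(f_i(x)h_i(y)-f_i(y)h_i(x)\bigr)
\]
with homomorphisms $f_i,h_i\colon\Lambda\to\Z$. Let $\sigma_i,\tau_i\in H_3(C)$, with $\sigma_i\cdot\tau_i=1$, be the standard classes of the $s$ summands $S^3\times S^3$. All chains used so far can be taken disjoint from these summands. Then
\[
D'(x)=D(x)+\rho(z(x))+\sum_{i=1}^s\bigl(f_i(x)\sigma_i-h_i(x)\tau_i\bigr)
\]
has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:codim2}}\label{sec:proof}

Let $M$ be a closed $4$-manifold. We do surgery on circles which generate the kernel of $w_1\colon\pi_1(M)\to\Z/2$. Surgery on a trivial circle adds an $S^2$-bundle over $S^2$ as a summand, and both bundles can be obtained in this way. We add the non-trivial one, so that the universal cover is not spin. After adding enough copies of $S^2\times S^2$, we arrive at a standard manifold $N$.

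Let $U$ be the trace of these surgeries. Then $M\subset\partial U$. The manifold $U$ is obtained from $N\times[0,1]$ by attaching $3$-handles along disjoint spheres $S_1,\dots,S_r\subset N$ with trivial normal bundles.

We take the good embedding $X(N)\subset W$ of \S\ref{sub:good}, and we place the $S_i$ in the section $\theta=0$ of $\partial X(N)=\partial C$. Choose a lift of $S_i$ to $\widetilde N$, and let $x_i\in H$ be its class. Let $\Lambda$ be the smallest direct summand of $H$ containing the classes of all lifts of all the $S_i$. These lifts are disjoint and have trivial normal bundles, so Lemma \ref{lem:vanish} applies to $\Lambda$.

The sphere $S_i$ is null-homologous in the simply connected manifold $C$, so it bounds a singular $3$-disk there. The class of this disk differs from $D'(x_i)$ by an element coming from $H_3(C)$. The Hurewicz map $\pi_3(C)\to H_3(C)$ is onto, so we can choose the disk to represent $D'(x_i)$.

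Since the $S_i$ are disjoint in $N$, moving them from $\theta=0$ to different levels does not change intersection numbers. Thus the disks have pairwise zero intersection numbers. By Lemma \ref{lem:Whitney}, the $S_i$ bound disjoint embedded $3$-disks in $C$.

The union of $X(N)$ and tubular neighborhoods of these disks is obtained from $X(N)$ by attaching $3$-handles along the $S_i$. The disk bundle of $\det TU$ over $U$ is obtained from $X(N)$ by attaching $3$-handles along the same spheres. The framings do not matter, because $\pi_2(\mathrm{SO}(3))=0$. So these two $6$-manifolds are diffeomorphic. Hence $U$, and with it $M$, embeds in $W$. The manifold $W$ is simply connected and does not depend on $M$, which proves Theorem \ref{thm:codim2}. \qed

\end{document}
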